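\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\advance\hoffset-20mm \advance\textwidth41mm

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\def\AA{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\KK{{\mathbb K}}
\def\GG{{\mathbb G}}
\def\Of{{\mathcal O}}
\def\cC{{\mathcal C}}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}
\sloppy
\title{Stable infinite transitivity on universal torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}

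\begin{abstract}
Let $X$ be a smooth stably rational variety. We prove that the product of the universal
torsor over $X$ with a suitable affine space is infinitely transitive over every extension
of the ground field if and only if the generic point of $X$ is joined to a closed point by
a chain of fibres of stable cylinders. No covering of $X$ is required. The condition passes
from any open subset to the whole variety, survives the removal of subsets of codimension
two, and holds for all sufficiently high smooth models of any rational variety.
The affine factor cannot be omitted.
\end{abstract}
\subjclass[2020]{Primary 14R20; Secondary 14E08, 14J50, 14R25}
\keywords{Universal torsor, Cox ring, cylinder, special automorphism, infinite transitivity}
\maketitle

\section*{Introduction}

This paper shows that, up to an affine factor, infinite transitivity on a universal torsor
can be deduced from a condition at the generic point of the base.

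For a variety $Y$, the group $\SAut(Y)$ is generated by all actions of the additive group
$\GG_a$ on $Y$. A group action is infinitely transitive if, for every $m$, it is transitive
on ordered $m$-tuples of distinct points. A quasi-affine variety of dimension at least two
is flexible if $\SAut(Y)$ acts on its smooth locus in this way, see~\cite{AFKKZ}.
Arzhantsev, Perepechko and S\"u\ss\ proved that the universal torsor $\widehat X$ is
flexible whenever $X$ is $A$-covered, that is, covered by open copies of an affine space,
and $\dim X\ge2$ \cite[Theorem~3]{APS}. They also obtained an open $\SAut$-orbit in the total
coordinate space of such a variety when its Cox ring is finitely generated.

Micha\l ek, Perepechko and S\"u\ss~\cite{MPS} treated affine cones over varieties covered
by flexible charts, and proved flexibility of total coordinate spaces for del Pezzo surfaces
and for smooth complete rational varieties with a torus action of complexity one.
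The weaker property of Gromov ellipticity is known for complete uniformly rational
varieties~\cite{AKZ} and, by Banecki~\cite{Ba}, for all smooth projective rational
varieties. The flexibility criteria of \cite{APS} and \cite{MPS} ask for a good chart at
every point. Indeed, an open $\SAut$-orbit need not be the whole smooth
locus~\cite{Ko,Ga}, and the existence of an open orbit need not pass to the total
coordinate space~\cite{CGS}. On the other hand, examples of Dubouloz~\cite{Du} and
Poloni~\cite{Po} show that an affine factor can enlarge the orbits considerably.

We call a smooth variety $X$ cylindrically connected if its generic point is joined to a
closed point, over the function field of $X$, by a chain of fibres of cylinders. Besides
open cylinders $B\times\AA^1\subseteq X$ we allow a stable version of them, see
Definition~\ref{dcyl}. Our main result, Theorem~\ref{tmain}, is the following.

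\smallskip
\emph{A smooth stably rational variety $X$ is cylindrically connected if and only if it has
a universal torsor $\widehat X$ and, for some $k$, the $\GG_a$-actions on
$\widehat X\times\AA^k$ generate an infinitely transitive group on $L$-points for every
extension $L$ of the ground field.}
\smallskip

Nothing is assumed about the part of $X$ that the cylinders miss. Consequently the
conclusion is inherited from any nonempty open subset, and we show that it ascends along
all birational contractions. It holds for every smooth variety with a proper birational
morphism onto an $A$-covered variety, whether or not this morphism factors into smooth
blow ups. It also holds for every smooth compactification, equivariant or not, of a simply
connected semisimple group. Theorem~\ref{ttotal} extends the conclusion to all smooth
points of the total coordinate space.

The plan is as follows. Section~\ref{sec1} fixes notation. In Section~\ref{sec2} we prove
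that a smooth affine family of open subsets of affine spaces is stably an open subset of a
trivial family. This is an analogue of Asanuma's theorem on affine fibrations~\cite{As}.
It is used in Section~\ref{sec3} to convert stable cylinders into $\GG_a$-actions.
Section~\ref{sec4} is the core of the paper: we construct a stable cylinder through any
point outside the open orbit. The way we remove poles there, by approximation along a
divisor embedded in an affine space, follows an idea of Banecki~\cite{Ba}.
Section~\ref{sec5} gives permanence properties and examples, and Section~\ref{sec6}
collects the main results. In the appendix we show that $k=0$ is not enough even for a
surface containing $\AA^2$, and that $k=1$ is enough in codimension one whenever $X$
contains an open affine space.

Two questions remain unanswered here. We do not determine the least $k$ in
Theorem~\ref{tmain}, and we do not know whether every smooth complete rational variety is
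cylindrically connected.

The ground field $\KK$ is algebraically closed of characteristic zero, and varieties are
irreducible and separated. The letter $L$ denotes a field extension of $\KK$.
Fibres of morphisms are taken over all scheme points.

\section{Preliminaries on universal torsors and special automorphisms}
\label{sec1}

Suppose that a smooth variety $X$ has only constant units and that $\Cl(X)=\Pic(X)$ is free
of finite rank. We then say that $X$ \emph{has a universal torsor}. This is a torsor
$q\colon\widehat X\to X$ under a torus $H$ such that the associated line bundles identify
the character lattice of $H$ with $\Pic(X)$. The variety $\widehat X$ is smooth and
quasi-affine, has only constant units and trivial class group, and $\Of(\widehat X)$ is the
Cox ring $\mathcal R(X)$. If this ring is finitely generated, then $\widehat X$ is open in
the normal affine variety $\overline X=\Spec\mathcal R(X)$, the total coordinate space.
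See \cite[Chapter~I]{ADHL}.

Let $Y$ be quasi-affine. We fix an open embedding of $Y$ into an affine variety $Y^+$ and
call the generators $r_j$ of $\Of(Y^+)$ the \emph{coordinates} of $Y$.
We put $Y_f=\{f\ne0\}$. A \emph{word} on $Y$ is a family of automorphisms
$$
\psi_a=\varphi^N_{a_N}\circ\dots\circ\varphi^1_{a_1},\qquad a\in\AA^N,
$$
where the $\varphi^i$ are $\GG_a$-actions on $Y$ defined over $\KK$. The automorphisms
$\psi_a$, for all words and all $a\in L^N$, form a subgroup $\SAut(Y,L)$ of $\Aut(Y_L)$.
Thus $\SAut(Y,\KK)=\SAut(Y)$.

The first lemma is standard, cf.~\cite{KPZ} and \cite[Proposition~2]{APS}.

\begin{lemma}\label{lprinc}
If $Y_f\cong B\times\AA^1$, then for $M\gg0$ the $\GG_a$-action
$\lambda\cdot(b,t)=(b,t+f^M\lambda)$ extends to $Y$.
\end{lemma}

\begin{proof}
The unit $f$ does not depend on $t$. For $M\gg0$ all the functions
$r_j(b,t+f^M\lambda)-r_j(b,t)$ lie in $f\cdot\Of(Y)[\lambda]$. So the action extends to a
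morphism $\GG_a\times Y\to Y^+$ that fixes the points with $f=0$. Its image lies in $Y$.
\end{proof}

\begin{lemma}\label{linf}
If $\dim Y>0$ and $\SAut(Y,L)$ is transitive on $Y(L)$, then $\SAut(Y\times\AA^1,L)$ is
infinitely transitive on $(Y\times\AA^1)(L)$.
\end{lemma}

\begin{proof}
The latter group contains the maps $(y,s)\mapsto(y,s+r(y))$ with $r\in\Of(Y)\otimes L$, and
the maps $(y,s)\mapsto(\psi_{a(s)}(y),s)$ with $\psi$ a word and $a(s)\in L[s]^N$.
Fix distinct points $o_1,\dots,o_m\in Y(L)$, and take any distinct points
$(y_1,s_1),\dots,(y_m,s_m)$. A map of the first kind makes the $s_i$ distinct.
By interpolation, a map of the second kind then sends each $y_i$ to $o_i$.
Another map of the first kind makes all $s_i$ zero.
\end{proof}

\section{Stably open morphisms}
\label{sec2}

\begin{definition}
Let $S$ be a noetherian affine $\KK$-scheme. A smooth affine $S$-scheme $W$ is
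\emph{stably open} if there are a vector bundle $E\to W$ and an open $S$-embedding
$E\times\GG_m^l\hookrightarrow\AA^N_S$ for some $l$ and $N$.
A \emph{stabilization} of $W$ is a scheme $W\times\GG_m^l\times\AA^m$.
\end{definition}

Stable openness is preserved by affine base change, by stabilization, and by passing to an
affine open subscheme. We use the fibre criteria of \cite[17.8.2, 17.9.5]{EGA}: a morphism
of smooth $S$-schemes is smooth, or is an open embedding, if it is so on every fibre
over $S$.

\begin{proposition}\label{pglue}
Let $W$ be a smooth affine $S$-scheme whose fibres are stably open over the residue fields.
Then $W$ is stably open over $S$. If moreover the relative tangent bundle $T_{W/S}$ is
stably free, then some stabilization of $W$ is $S$-isomorphic to a principal open subset of
$\AA^N_S$.
\end{proposition}

\begin{proof}
We start with a form of Jouanolou's trick. Let $U\subseteq\AA^N_S$ be the complement of
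$\{h_1=\dots=h_m=0\}$. The principal open subset
$$
U'=\{c_1h_1+\dots+c_mh_m\ne0\}\subseteq\AA^N_S\times\AA^m
$$
projects to $U$. For an affine scheme $V$ over $U$ the row $(h_i)$ is unimodular on $V$.
So $V\times_UU'$ is the product of $\GG_m$ and the kernel bundle of this row, and
\begin{equation}\label{ejou}
(V\times_UU')\times\AA^1\cong V\times\GG_m\times\AA^m\quad\text{over }V.
\end{equation}

\emph{Step 1: reductions.} Choose a vector bundle $E_0$ on $W$ with $T_{W/S}\oplus E_0$
free, taking $E_0$ trivial if $T_{W/S}$ is stably free. If $E\times\GG_m^l$ is open in an
affine space for a bundle $E$ on a fibre $W_s$, then $T_{W_s}\oplus E$ is stably free, so
$E$ is stably isomorphic to $E_0|_{W_s}$. Replacing $W$ by $E_0$, we may thus assume that
$T_{W/S}$ is free and that each fibre has a stabilization which is open in an affine space.
It suffices to embed a stabilization of $W$ as an open subset $U$ of some $\AA^N_S$,
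since \eqref{ejou} with $V=U$ then provides a principal open subset.

We argue by noetherian induction on $S$. Spread out the embedding from a generic point of
$S_{\mathrm{red}}$ to a nonempty principal open subset $S_f$, and apply the inductive
hypothesis to $\{f=0\}$. After a stabilization, lifting functions and clearing
denominators, we obtain two $S$-morphisms
$$
z,\,w\colon W\to\AA^N_S,
$$
where $N$ is the relative dimension of $W$, such that $z$ is an open embedding over $S_f$
and $w$ is an open embedding over $\{f=0\}$.

\emph{Step 2: the Jacobian matrices.} Let $e$ be a basis of $\Omega_{W/S}$, written as a
column, and let $dz=Je$ and $dw=Qe$. The matrix $J$ is invertible on $W_f$, so
$JJ'=f^{M-1}I$ for some $M\ge1$ and some matrix $J'$ over $\Of(W)$.

We may assume that $Q\equiv I \bmod f^M$. Indeed, $Q$ has an inverse $Q'$ modulo $f^M$.
Replace $W$ by $W\times\AA^N$, with new coordinates $s'$, and replace $z$ and $w$ by
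$(z,s')$ and $(w,Q's')$. The new matrix $Q$ is block triangular with diagonal blocks $Q$ and
$Q'$. By Whitehead's lemma it is a product of elementary matrices modulo $f^M$, so it is
congruent to an invertible matrix. We absorb the latter into the basis $e$. The same $M$
serves after these changes.

\emph{Step 3: gluing.} Let $U\subseteq\AA^N_S$ be the open subset which equals
$\AA^N_{S_f}$ over $S_f$ and equals the image of $w$ over $\{f=0\}$. The morphism
$w\colon W\to U$ is an isomorphism modulo $f^{2M}$. So $z\equiv\zeta\circ w$ for a tuple
$\zeta$ of functions on the subscheme $\{f^{2M}=0\}$ of $U$. By Step~2, the Jacobian matrix
of $\zeta$, pulled back by $w$, is congruent to $J$ modulo $f^M$.

Put $V=W\times\AA^N$, with new coordinates $s$, and map $V$ to $U$ by $w'=w+f^MJ's$.
Taylor's formula gives
$$
\zeta\circ w'\equiv z+f^MJJ's=z+f^{2M-1}s \pmod{f^{2M}}.
$$
Since $U'$ is affine, the pullback of $\zeta$ lifts to a tuple $G\in\Of(U')^N$. On the
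affine scheme $V'=V\times_UU'$ we can therefore write
$$
G-z=f^{2M-1}z',\qquad z'\equiv s\pmod f .
$$
Consider the morphism $(\pr,z')\colon V'\to U'\times\AA^N$. Over $\{f=0\}$ it is a base
change of the isomorphism $(w,s)$. Over $S_f$ it differs from $(\pr,z)$ by an automorphism
of the target. The morphism $(\pr,z)$ is a base change of $(w',z)$, which is an open
embedding over $S_f$ because $f^MJ'$ is invertible there. By the fibre criterion,
$(\pr,z')$ is an open embedding. Finally, $V'\times\AA^1$ is a stabilization of $W$
by~\eqref{ejou}.
\end{proof}

We call a smooth morphism \emph{elementary} if each of its fibres is isomorphic to an open
subset of an affine space over the residue field. Examples are open embeddings, torsors
under tori, and \emph{affine bundles}, by which we mean torsors under vector bundles.

\begin{corollary}\label{ccomp}
Let $W\to S\to X$ be smooth morphisms such that $W\to X$ has affine fibres and $S\to X$ is
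elementary. If $W\to S$ is elementary or has stably open fibres, then $W\to X$ has stably
open fibres.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{pglue} to $W_x\to S_x\subseteq\AA^m_{\kappa(x)}$, with
$\AA^m_{\kappa(x)}$ as the base.
\end{proof}

\section{Stable cylinders and $\GG_a$-actions}
\label{sec3}

\begin{definition}\label{dcyl}
Let $X$ be a smooth variety. A \emph{stable cylinder} over $X$ is a smooth morphism
$\gamma\colon B\times\AA^1\to X$ with stably open fibres, where $B$ is an affine variety.
A \emph{line} is a morphism $\AA^1_L\to X$ of the form $t\mapsto\gamma(b,t)$, with $\gamma$
a stable cylinder and $b\in B(L)$. Let $\sim$ be the equivalence relation on $X(L)$
generated by lying on a common line.

We say that $X$ is \emph{cylindrically connected} if its generic point, regarded as a point
over $\KK(X)$, is equivalent to a closed point $o\in X(\KK)$.
\end{definition}

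Any affine open cylinder in $X$ is a stable cylinder, so $\AA^n$ is cylindrically
connected. Spreading out a chain of lines, we see that $X$ is cylindrically connected if and
only if there are a dense open subset $X_0$ and a closed point $o$ with $x\sim o$ for all
$L$ and all $x\in X_0(L)$.

When we deal with one line, we may shrink $B$ around the image of $b$. Since $B$ is smooth,
the groups $K_0$ and $\Pic$ of $B\times\AA^1$ agree with those of $B$. Hence shrinking makes
a given vector bundle on $B\times\AA^1$ stably free, and a given torsor under a torus
trivial.

\begin{lemma}\label{lfunc}
Let $p\colon X'\to X$ be a morphism of smooth varieties.
\begin{enumerate}[\rm(a)]
\item If $p$ is elementary, it takes lines to lines. If in addition $X'$ is cylindrically
connected, then so is $X$.
\item If $p$ is an affine bundle, then two $L$-points of $X'$ are equivalent if and only if
their images are. In particular, $X'$ is cylindrically connected if $X$ is.
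\item If $p$ is a torsor under a torus $H$, then a morphism $\AA^1_L\to X'$ is a line if and
only if its projection is. In particular, the relation $\sim$ on $X'(L)$ is
$H(L)$-invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first claim follows from Corollary~\ref{ccomp}. For the second, note that the
generic point of $X$ lifts to a $\KK(X)$-point of any dense open subset of $X'$.

(b) The pullback $E$ of $X'$ to a stable cylinder $B\times\AA^1$ is a vector bundle, because
the cylinder is affine. After shrinking $B$ we have
$E\times\AA^k\cong(B\times\AA^m)\times\AA^1$ over $B\times\AA^1$. This is a stable cylinder
over $X'$, so every line lifts to a line. Two points in one fibre of $p$ are connected by
coordinate lines in a trivializing chart.

(c) After shrinking $B$, the pullback of a stable cylinder is a stable cylinder
$(B\times H)\times\AA^1\to X'$. Every lift of a line is one of its lines, since morphisms
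$\AA^1_L\to H$ are constant. The converse is (a).
\end{proof}

\begin{proposition}\label{ptransfer}
Let $Y$ be smooth and quasi-affine, and let $y\sim y'$ in $Y(L)$. Then for $k\gg0$ the
points $(y,0)$ and $(y',0)$ lie in one orbit of $\SAut(Y\times\AA^k,L)$.
\end{proposition}

\begin{proof}
We may assume that $y$ and $y'$ lie on a line of a stable cylinder $W=B\times\AA^1\to Y$ and
that $T_{W/Y}$ is stably free. By Proposition~\ref{pglue} with $S=Y^+$, a stabilization of
$W$ is isomorphic over $Y$ to a principal open subset of $Y\times\AA^k$.
Lemma~\ref{lprinc} gives a $\GG_a$-action which moves a point over $y$ to a point over $y'$
in a time belonging to $L$. It remains to apply translations of $\AA^k$.
\end{proof}

\section{From the generic point to infinite transitivity}
\label{sec4}

We call a quasi-affine variety $Y$ \emph{split} if its generic point lies in the orbit of a
closed point $o$ under $\SAut(Y,\KK(Y))$. This means that for some word $\psi$ the morphism
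$$
\phi\colon\AA^N\to Y,\qquad\phi(a)=\psi_a(o),
$$
has a section $\sigma$ over a dense open subset. The translates of this subset under
$\SAut(Y)$ cover the orbit $O=\SAut(Y)\cdot o$, and each translate carries such a section
for a longer word. Hence $O$ is open and $\SAut(Y,L)$ is transitive on $O(L)$ for every $L$.

Up to Theorem~\ref{tqa}, the variety $Y$ is smooth, rational, quasi-affine and split, and
$F=Y\setminus O$. We fix a nonempty affine open subset $\Sigma$ in the domain of $\sigma$
that is isomorphic to an open subset of an affine space. For a point $c$ of
$\Sigma^m\times\AA^d$ and a scalar $\lambda$, we write $\lambda c$ for the result of scaling
the $\AA^d$-component.

\begin{lemma}\label{lmix}
There are a variety $C=\Sigma^m\times\AA^d$ and a morphism $\mu\colon Y\times C\to Y$ such
that
\begin{enumerate}[\rm(a)]
\item $\mu(x,0c)=x$ for all $x$ and $c$;
\item $\mu(\cdot,c)$ fixes every point of $F$ and has identity differential there;
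\item $\mu(O\times C)\subseteq O$, and $(\pr,\mu)\colon O\times C\to O\times O$ is
elementary.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $O=Y_{f_1}\cup\dots\cup Y_{f_m}$, with nonzero $f_i\in\Of(Y)$, so that each $Y_{f_i}$
carries a section as above. Going from $y\in\Sigma$ to $o$ and then to $x\in Y_{f_i}$, we get
words $\chi^i$ and morphisms $\tau_i\colon Y_{f_i}\times\Sigma\to\AA^{N_i}$ with
$\chi^i_{\tau_i(x,y)}(y)=x$. For $x\in Y_{f_i}$ and
$c_i=(y,\alpha)\in C_i=\Sigma\times\AA^{N_i}$ we define an automorphism of $Y$ by
$$
\Psi^i_{x,c_i}=\chi^i_{\tau_i(x,y)+f_i(x)^M\alpha}\circ\bigl(\chi^i_{\tau_i(x,y)}\bigr)^{-1}.
$$
The difference $r_j\circ\chi^i_{a+\beta}\circ(\chi^i_a)^{-1}-r_j$ is a polynomial in $a$ and
$\beta$ with coefficients in $\Of(Y)$, and it vanishes at $\beta=0$. The only denominators
in $\tau_i$ are powers of $f_i(x)$. Thus for $M\gg0$ the function
$r_j(\Psi^i_{x,c_i}(z))-r_j(z)$ is regular on $Y\times C_i\times Y$ and divisible by
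$f_i(x)^2$. So $\Psi^i$ extends to a morphism $Y\times C_i\times Y\to Y$, with
$\Psi^i_{x,c_i}=\mathrm{id}$ when $f_i(x)=0$. Put $C=\prod C_i$ and
$$
\mu(x,c)=\Psi^m_{x,c_m}\circ\dots\circ\Psi^1_{x,c_1}(x).
$$
Property (a) and the inclusion in (c) are clear, and (b) holds because all $f_i$ vanish
on $F$.

Let $x\in O(L)$, and let $i$ be the least index with $f_i(x)\ne0$. On $(C_i)_L$ we may use
$y$ and $a=\tau_i(x,y)+f_i(x)^M\alpha$ as coordinates. In these coordinates
$$
\mu(x,c)=\Psi^m_{x,c_m}\circ\dots\circ\Psi^{i+1}_{x,c_{i+1}}\circ\chi^i_a\,(y).
$$
The automorphism applied to $y$ here depends only on $a$ and on the $c_j$ with $j\ne i$.
Therefore $c\mapsto\bigl(\mu(x,c),a,(c_j)_{j\ne i}\bigr)$ is an open embedding of $C_L$ into
the product of $Y_L$ and an affine space. Together with the fibre criterion for smoothness,
this proves (c).
\end{proof}

\begin{proposition}\label{plines}
Let $B$ be an affine open subset of an affine space. Suppose that a morphism
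$g\colon B\times\AA^1\to Y$ is \'etale at all points of $g^{-1}(F)$ and maps $g^{-1}(F)$
isomorphically onto an open subset of $F$. Then $g(b,\cdot)$ is a line for every
$b\in B(L)$. If $O=Y$, this applies to every morphism $g$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lmix}(a), it suffices to show that $\gamma(b,c,t)=\mu(g(b,t),c)$ is a stable
cylinder with base $B\times C$. Over $O$ the morphism $\gamma$ factors as
$$
g^{-1}(O)\times C\longrightarrow g^{-1}(O)\times O\longrightarrow O.
$$
The first arrow is a base change of $(\pr,\mu)$, so both arrows are elementary. By
Corollary~\ref{ccomp}, the fibres of $\gamma$ over $O$ are stably open. Along
$\gamma^{-1}(F)=g^{-1}(F)\times C$ the morphism $\gamma$ is smooth by Lemma~\ref{lmix}(b).
Its fibre over $y\in F$ is thus reduced, and is either empty or isomorphic to
$C_{\kappa(y)}$, which is open in an affine space.
\end{proof}

We need Gabber's presentation theorem \cite[Theorem~3.1.1]{CHK} in the following form.
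Let $Z$ be a proper closed subset of a smooth $n$-dimensional variety over an infinite
field, and let $y_0\in Z$. Then there are an open neighbourhood $V$ of $y_0$, an affine open
subset $B\subseteq\AA^{n-1}$, and an \'etale morphism $\pi\colon V\to B\times\AA^1$ that
maps $Z\cap V$ isomorphically onto a closed subset $Z'$, finite over $B$, with
$\pi^{-1}(Z')=Z\cap V$.

\begin{lemma}\label{lboundary}
Every closed point $y_0\in F$ is equivalent to a closed point of $O$.
\end{lemma}

\begin{proof}
Take a nonzero $f\in\Of(Y)$ such that $\sigma$ is regular on $Y_f$. Then $Z=\{f=0\}$
contains $F$. Apply the presentation theorem to $Z$ and $y_0$, and let $h$ be a reduced
equation of the divisor $Z'$ in the factorial variety $B\times\AA^1$. For every $M$, the
morphism $\pi$ induces an isomorphism between the subschemes $\{(h\circ\pi)^M=0\}$ and
$\{h^M=0\}$.

Write $\sigma=\sigma'/(h\circ\pi)^e$ with $\sigma'\in\Of(V)^N$. Choose
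$\sigma''\in\Of(B\times\AA^1)^N$ with $\sigma''\circ\pi\equiv\sigma'$ modulo
$(h\circ\pi)^M$, and put
$$
g=\phi\circ(\sigma''/h^e)\colon\ (B\times\AA^1)\setminus Z'\longrightarrow O .
$$
The functions $r_j\circ\phi$ are polynomials, and $\phi\circ\sigma=\mathrm{id}$. Hence for
$M\gg0$ we have
$$
r_j\circ g\circ\pi-r_j\in(h\circ\pi)^2\,\Of(V)\qquad\text{for all }j.
$$
As $\pi$ is \'etale and its image contains $Z'$, the functions $r_j\circ g$ have no poles.
So $g$ extends to $B\times\AA^1$, and $g\circ\pi$ agrees with the inclusion $V\subseteq Y$
to first order along $Z\cap V$. It follows that $g$ takes values in $Y$, is \'etale along
$Z'$, and maps $Z'$ isomorphically onto $Z\cap V$. Since $g^{-1}(F)\subseteq Z'$,
Proposition~\ref{plines} applies. Let $\pi(y_0)=(b_0,t_0)$. The line $g(b_0,\cdot)$ passes
through $y_0$, and it meets $O$ because $Z'$ is finite over $B$.
\end{proof}

\begin{theorem}\label{tqa}
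For a smooth stably rational quasi-affine variety $Y$ the following are equivalent.
\begin{enumerate}
\item $Y$ is cylindrically connected.
\item $Y\times\AA^k$ is split for some $k$.
\item There is a $k$ such that, for every $L$, the group $\SAut(Y\times\AA^k,L)$ is
infinitely transitive on $(Y\times\AA^k)(L)$.
\item For every $L$, any two points of $Y(L)$ are equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) follows from Proposition~\ref{ptransfer}, and
(4)$\Rightarrow$(1) is trivial.

(2)$\Rightarrow$(3). Replacing $Y$ by $Y\times\AA^k$, we may assume that $Y$ is split,
rational and of positive dimension. The open orbit in $Y\times\AA^k$ has the form
$O_k\times\AA^k$, where $O=O_0\subseteq O_1\subseteq\dots$ are open in $Y$. By
Lemma~\ref{lboundary} and Proposition~\ref{ptransfer}, these subsets cover $Y$. So $O_k=Y$
for some $k$. As $Y\times\AA^k$ is split, $\SAut(Y\times\AA^k,L)$ is transitive on
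$L$-points for every $L$. Now apply Lemma~\ref{linf}.

(3)$\Rightarrow$(4). For $k\gg0$ the variety $Y\times\AA^k$ is rational and split, and it
coincides with its open orbit. Each of its $L$-points has the form $\psi_a(o)$. The curve
$t\mapsto\psi_{ta}(o)$ is a line by Proposition~\ref{plines} with $B=\AA^N$. So all
$L$-points are equivalent to $o$, and we conclude by Lemma~\ref{lfunc}(a).
\end{proof}

\section{Cylindrically connected varieties}
\label{sec5}

Let $\cC$ be the class of smooth, stably rational, cylindrically connected varieties.
By the Jouanolou--Thomason theorem \cite[Proposition~4.4]{We}, every smooth variety is the
base of an affine bundle with affine total space. So by Lemma~\ref{lfunc}(b) and
Theorem~\ref{tqa}, each $X\in\cC$ carries an affine bundle $p\colon Y\to X$ such that $Y$ is
affine, rational and split, and $O=Y$. In the next two proofs we fix such a bundle and use
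the notation of Section~\ref{sec4} for $Y$.

\begin{proposition}\label{pcodim}
If $X\in\cC$ and $Z\subset X$ is closed of codimension at least two, then
$X\setminus Z\in\cC$.
\end{proposition}

\begin{proof}
Put $B=\Sigma\times\Sigma\times C$ and define $\gamma\colon B\times\AA^1\to Y$ by
$$
\gamma(y,y',c,t)=\mu\Bigl(\phi\bigl((1-t)\sigma(y)+t\sigma(y')\bigr),\ t(1-t)c\Bigr).
$$
Consider the morphism $(\gamma,t)\colon B\times\AA^1\to Y\times\AA^1$. Over $t\ne0,1$ it is,
after rescaling $c$, a composition of two elementary morphisms, as in
Proposition~\ref{plines}. Over $t=0$ and $t=1$ it is the projection to $y$ and to $y'$,
respectively. So $(\gamma,t)$ is smooth with stably open fibres, and $\gamma$ is a stable
cylinder by Corollary~\ref{ccomp}.

The subset $\gamma^{-1}(p^{-1}(Z))$ has codimension at least two, so it does not dominate
$B$. After shrinking $B$, we get a stable cylinder over $Y\setminus p^{-1}(Z)$. Take general
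closed points for $y$ and $c$, and the generic point for $y'$. The corresponding line shows
that $Y\setminus p^{-1}(Z)$ is cylindrically connected. Apply Lemma~\ref{lfunc}(a).
\end{proof}

\begin{proposition}\label{ptorsor}
Every $X\in\cC$ has a universal torsor, and $\widehat X\in\cC$.
\end{proposition}

\begin{proof}
We have $\Pic(X)=\Pic(Y)$, and this group is finitely generated since $Y$ is rational.
Units are constant because $\phi$ is dominant. A finite \'etale cover of $Y$ becomes trivial
on $\AA^N$. Thanks to $\sigma$ it is generically trivial, hence trivial. So $\Pic(Y)$ has no
torsion. Thus $\widehat X$ exists, and $\widehat Y=Y\times_X\widehat X$ is the universal
torsor over $Y$. It is an affine variety and an affine bundle over $\widehat X$. By
Lemma~\ref{lfunc}(a), it suffices to prove that $\widehat Y$ is cylindrically connected.

Lift $\phi$ to $\widehat\phi\colon\AA^N\to\widehat Y$ and put $\widehat o=\widehat\phi(0)$.
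By Proposition~\ref{plines} and Lemma~\ref{lfunc}(c), the curve $t\mapsto\widehat\phi(ta)$
is a line, so
\begin{equation}\label{elift}
\widehat\phi(a)\sim\widehat o\qquad\text{for all }a\in L^N.
\end{equation}
Since $\widehat\phi\circ\sigma$ is a rational section of the torsor, the generic point of
$\widehat Y$ has the form $h\cdot\widehat\phi(a)$. It remains to show that the subgroup
$\Gamma=\{h\in H(L):h\cdot\widehat o\sim\widehat o\}$ equals $H(L)$.

Let $D\subset Y$ be a prime divisor with local equation $u$. There is a unique cocharacter
$\nu_D$ of $H$ such that the section $\nu_D(u)^{-1}\cdot(\widehat\phi\circ\sigma)$ is regular
at a general point of $D$. For a character $\chi$, the divisor
$\sum_D\langle\chi,\nu_D\rangle D$ represents, up to a sign, the line bundle associated with
$\chi$. As the torsor is universal, the homomorphism sending $\chi$ to this divisor is a
split injection. Therefore the $\nu_D$ generate the cocharacter lattice.

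Take an arc $\xi\in Y(\KK[[t]])$ transversal to $D$ at a general point. Then the point
$\nu_D(t)^{-1}\cdot\widehat\phi(\sigma(\xi))$ of $\widehat Y$ has coordinates in $\KK[[t]]$.
This remains true if we replace the tuple of Laurent series $\sigma(\xi)$ by a sufficiently
long truncation $a(t)$. So
$$
\widehat g(t)=\nu_D(t)^{-1}\cdot\widehat\phi(a(t))
$$
extends to a morphism $\AA^1\to\widehat Y$. It is a line, again by Proposition~\ref{plines}
and Lemma~\ref{lfunc}(c). For $\lambda\in L^\times$, the relation
$\widehat g(\lambda)\sim\widehat g(1)$ and \eqref{elift} give $\nu_D(\lambda)\in\Gamma$.
Hence $\Gamma=H(L)$.
\end{proof}

Here are some sources of varieties in $\cC$. All varieties in the list are smooth.

\begin{enumerate}[1)]
\item\label{iopen} If a nonempty open subset of $X$ lies in $\cC$, then $X\in\cC$. So $\cC$
contains every variety with one chart isomorphic to $\AA^n$, and in particular every
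$A$-covered variety.

\item\label{icontr} Let $X\dashrightarrow X_0$ be a birational contraction, that is, a
birational map whose inverse is an open embedding outside a closed subset of codimension at
least two. If $X_0\in\cC$, then $X\in\cC$ by Proposition~\ref{pcodim} and~\ref{iopen}).
This covers all proper birational morphisms and all small modifications.

\item\label{igroup} A simply connected semisimple group $G$ is rational, and $G(L)$ is
generated by the root subgroups~\cite{St}. So $G$ is split. By Theorem~\ref{tqa}
and~\ref{iopen}), any variety containing $G$ as an open subset lies in $\cC$.

\item Let $X$ be a projective rational variety with a torus action of complexity at most
two; complexity one was treated in \cite[Theorem~5]{APS}. The open Bia\l ynicki-Birula
cell~\cite{BB} of a general one-parameter subgroup is a locally trivial bundle of affine
spaces over a component $S$ of the fixed locus. The projection is invariant under the torus,
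so $S$ is a smooth projective unirational variety of dimension at most two. Hence $S$
contains an open affine space. Over it the bundle is trivial by~\cite{BCW} and the
Quillen--Suslin theorem. Thus $X\in\cC$.

\item\label{iproj} Let $E$ be a vector bundle of rank at least two on $X$, and let $E^\circ$
be the complement of the zero section. Then $X\in\cC$ if and only if $\PP(E)\in\cC$. Indeed,
if $X\in\cC$, then $E^\circ\in\cC$, and $E^\circ\to\PP(E)$ is elementary. Conversely, lines
in $\PP(E)$ lift to lines in $E^\circ$, and so they project to lines in $X$.

\item Let $X$ be a Pfaffian cubic fourfold, defined by a six-dimensional space of
skew-symmetric $6\times6$ matrices $A$. The kernels form a bundle $E$ of rank two on $X$.
The fibre of $\PP(E)\to\PP^5$ over $[v]$ is the linear space $\{Av=0\}$, which is cut out by
at most five conditions and so is nonempty. Hence this morphism is birational, and $X\in\cC$
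by \ref{icontr}) and~\ref{iproj}). No open cylinder in $X$ itself is used.
\end{enumerate}

\section{Main results}
\label{sec6}

We can now state the criterion for universal torsors.

\begin{theorem}\label{tmain}
For a smooth stably rational variety $X$ the following are equivalent.
\begin{enumerate}
\item Some nonempty open subset of $X$ is cylindrically connected.
\item $X$ is cylindrically connected.
\item $X$ has a universal torsor $\widehat X$, and there is a $k$ such that, for every field
extension $L$ of $\KK$, the group $\SAut(\widehat X\times\AA^k,L)$ acts infinitely
transitively on $(\widehat X\times\AA^k)(L)$.
\item For every $L$, any two points of $X(L)$ are joined by a chain of lines.
\end{enumerate}
In particular, under these conditions $\widehat X\times\AA^k$ is flexible.
\end{theorem}

\begin{proof}
The implications (4)$\Rightarrow$(1)$\Rightarrow$(2) are clear. Proposition~\ref{ptorsor}
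and Theorem~\ref{tqa} give (2)$\Rightarrow$(3). Under (3), any two $L$-points of
$\widehat X$ are equivalent by Theorem~\ref{tqa}. The morphism $q$ is elementary and
surjective on $L$-points, so (4) follows from Lemma~\ref{lfunc}(a).
\end{proof}

\begin{corollary}\label{cmain}
Condition $(3)$ of Theorem~\ref{tmain} holds for every smooth variety that admits a
birational contraction onto a smooth variety containing an affine space or a simply
connected semisimple group as an open subset.

Moreover, every smooth complete rational variety can be transformed, by blow ups with smooth
centres, into a variety $X_1$ such that condition $(3)$ holds for all smooth complete
varieties with a birational morphism to $X_1$.
\end{corollary}

\begin{proof}
The first assertion follows from items \ref{iopen})--\ref{igroup}) of Section~\ref{sec5}.
For the second, let $X_1$ be a Hironaka resolution of a birational map to $\PP^n$.
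\end{proof}

The next theorem also covers those smooth points of the total coordinate space that lie
outside the universal torsor, and it allows a singular base. Recall that a normal variety
and its smooth locus have the same Cox ring.

\begin{theorem}\label{ttotal}
Let $X$ be a normal variety with $X_{\reg}\in\cC$ and with finitely generated Cox ring. Then
for some $k$ the group $\SAut(\overline X\times\AA^k)$ acts infinitely transitively on the
whole smooth locus of $\overline X\times\AA^k$.
\end{theorem}

\begin{proof}
The universal torsor over $X_{\reg}$ is open in $\overline X_{\reg}$ and lies in $\cC$ by
Proposition~\ref{ptorsor}. So $\overline X_{\reg}\in\cC$, and Theorem~\ref{tqa} applies to
it. By normality, $\GG_a$-actions on $\overline X_{\reg}\times\AA^k$ extend to
$\overline X\times\AA^k$.
\end{proof}

\begin{remark}
By Corollary~\ref{cmain}, all smooth complete rational varieties would lie in $\cC$ if this
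class were closed under blow downs with smooth centres. We have not been able to prove or
disprove this. By Proposition~\ref{pcodim}, one would have to find lines through the generic
point which avoid the centre, and our construction does not control that.
\end{remark}

\section*{Appendix: The size of the affine factor}

For an $A$-covered variety of dimension at least two, $\widehat X$ itself is
flexible~\cite{APS}. With a single chart this fails. The proof below is a grading argument
in the style of Makar-Limanov~\cite{ML}; compare \cite[Example~5.1]{CGS}.

\begin{example}\label{ex}
Let $A=\KK[u,x,y,z]/(y^2-x^3-zu^6)$, and let $X\subset\PP(1,2,3)\times\AA^1$ be the elliptic
surface defined by this equation, where $u,x,y$ have weights $1,2,3$. The variety
$\Spec A\setminus\{u=x=y=0\}$ is smooth and is a $\GG_m$-torsor over $X$. The surface $X$ is
the union of $\{u\ne0\}\cong\AA^2$ and the prime divisor $\{u=0\}$, whose class freely
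generates $\Cl(X)$. So $X\in\cC$, this torsor is $\widehat X$, and $\Of(\widehat X)=A$.
We claim that $u$ is invariant under $\SAut(\widehat X)$, so there is not even an open orbit.

Grade $A$ by $\deg u=-1$, $\deg z=6$, $\deg x=\deg y=0$. Homogeneous elements of positive
degree are divisible by $z$, and those of negative degree are divisible by $u$. Let
$\partial\ne0$ be a locally nilpotent derivation of $A$. Its top component $\delta$ is
locally nilpotent as well. If $\deg\delta>0$, then $z$ divides $\delta z$, so $\delta z=0$.
A general orbit of $\delta$ avoids the singular line $\{u=x=y=0\}$, so it lies in a
$\GG_m$-torsor over an elliptic curve and must be a point. This contradicts $\delta\ne0$.
Hence all components of $\partial$ have degree at most zero. Then $u$ divides $\partial u$,
and $\partial u=0$.
\end{example}

The example shows that the number of added variables in the following theorem is optimal.

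\begin{theorem}\label{tone}
Suppose that a smooth variety $X$ contains an open subset $U$ isomorphic to the complement
of a closed subset of codimension at least two in $\AA^n$, $n\ge1$. Then
$\SAut(\widehat X\times\AA^1)$ acts infinitely transitively on an open orbit whose
complement has codimension at least two.
\end{theorem}

\begin{proof}
The prime divisors $D_1,\dots,D_r$ outside $U$ freely generate $\Cl(X)$. Their canonical
sections $u_1,\dots,u_r\in\mathcal R(X)$ identify $q^{-1}(U)$ with $U\times\GG_m^r$. Put
$R_0=\Of(q^{-1}(U))$ and $Y=\widehat X\times\AA^1$, with last coordinate $s$.

It suffices to find, for each $j$, an affine open cylinder in $Y$ along whose fibres $u_j$
varies and the other $u_i$ are constant. Indeed, $\Cl(Y)=0$, so by Lemma~\ref{lprinc} every
affine open cylinder yields a $\GG_a$-action. Together with cylinders in the coordinate
directions of $U\times\AA^1$, these actions span the tangent space at a general point. So
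there is an open orbit. The equation of an invariant prime divisor would be a nonconstant
invariant function, so the complement of this orbit contains no divisor. The action on an
open orbit is infinitely transitive by \cite[Theorem~2]{APS}.

Put $u=u_j$. Let $v$ be the valuation along $q^{-1}(D_j)$ and $\kappa$ its residue field.
A bar denotes the residue.

\emph{Step 1: some localization of $R_0$ has the form $R=K[u^{\pm1},x]$, where $K$ is a
field on which $v$ is trivial.} The valuation $v$ is trivial on $K=\KK(u_i:i\ne j)$, because
the $u_i$ have independent $H$-weights. So we start with a localization
$K[u^{\pm1},x_1,\dots,x_l]$ with $l=n$, and we show how to lower $l$ as long as $l\ge2$.
Multiplying by powers of $u$, we make all $v(x_i)\ge0$. If some $\bar x_i$ is transcendental
over $K$, we adjoin $x_i$ to $K$. Otherwise, after a linear change, $\bar x_1$ generates
$K(\bar x_1,\dots,\bar x_l)$. Then $\bar x_2=P(\bar x_1)$ for a polynomial $P$ over $K$, and
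we replace $x_2$ by $(x_2-P(x_1))/u$. This divides the form
$du\wedge dx_1\wedge\dots\wedge dx_l$ over $K$ by $u$ and keeps it regular at $v$. So the
second case occurs only finitely many times in a row.

\emph{Step 2: if $\alpha$ generates the algebraic closure $K'$ of $K$ in $\kappa$, then
$\alpha=\bar\theta$ for some $\theta\in R$.} The field $\kappa$ has transcendence degree one
over $K$. So in the completion $\kappa((u))$ we can write $x=\xi+yu^m+\dotsb$, where
$\xi\in K'[u^{\pm1}]$ has degree less than $m$ and $y\notin K'$. If $K''$ is generated over
$K$ by the coefficients of $\xi$, then the residue field of $K''(u,x)$ is $K''(y)$. Hence
$K''=K'$ and $\kappa=K'(y)$.

Let $(\alpha_i,\xi_i)$ be the conjugates of $(\alpha_1,\xi_1)=(\alpha,\xi)$ over $K$. The
$\xi_i$ are distinct, so $\ord_u(\xi_1-\xi_i)<m$ for $i\ne1$. Put $\Phi(x)=\prod_i(x-\xi_i)$
and
$$
\theta_0=\sum_i\alpha_i\,\frac{\Phi(x)}{(x-\xi_i)\,\Phi'(\xi_i)}\in K(u)[x].
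$$
The first summand has residue $\alpha$. The $\Phi'(\xi_i)$ are conjugate and have the same
order, so for $i\ne1$ the $i$-th summand has order $m-\ord_u(\xi_1-\xi_i)>0$. We obtain
$\theta$ by approximating the coefficients of $\theta_0$ by Laurent polynomials in $u$.

\emph{Step 3: the cylinder.} Extend $v$ to the valuation of $q^{-1}(D_j)\times\AA^1$. Let
$h$ be the minimal polynomial of $\alpha$ over $K$, and put $t=\theta+us$ and $w=h(t)/u$.
Then $\bar w\in h'(\alpha)s+\kappa$. So $v$ is trivial on $K(w)$, and its residue field is
$K'(y,\bar w)$. The ring $K(w)[t,h(t)^{-1},x]$ is a localization of
$R[s]=K[u^{\pm1},x,t]$.

Multiply $x$ by a power of $h(t)$ so that $v(x)\ge0$. If $\bar x$ is algebraic over
$K(\bar w)$, it lies in $K'(\bar w)$ and is the residue of some $P(t)\in K(w)[t]$. We then
replace $x$ by $(x-P(t))/h(t)$. As in Step~1, the form $dt\wedge dx$ shows that this process
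stops. At that moment $v$ is trivial on $K_1=K(w,x)$, so it is the $h$-adic valuation of
$K_1(t)=\KK(Y)$.

The ring $K_1[t,h(t)^{-1}]$ is a localization of $R_0[s]$. Therefore the local ring of every
closed point of $\Spec K_1[t]$ is the local ring of a prime divisor of $Y$. For a
sufficiently small affine model $B$ of $K_1$, the birational map
$B\times\AA^1\dashrightarrow Y$ is thus an open embedding. Along its fibres $u=h(t)/w$
varies, while the other $u_i$ belong to $K_1$ and are constant.
\end{proof}

\end{document}
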